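# Constrained existence problem for equilibria in graph games: a classification of all ω-regular objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider turn-based multiplayer games on finite graphs, and the problem of deciding whether some Nash equilibrium (NE), subgame perfect equilibrium (SPE) or weak SPE has a payoff between two thresholds. Its complexity has so far been determined one kind of objective at a time. We determine it for every ω-regular objective, and more generally for every ω-regular gain function with finitely many values. For each such function and each of the three concepts, the problem is in LOGSPACE or is complete for P, NP, PSPACE or EXPTIME. The case that applies can be computed from the syntactic semigroup, and it is always the same for SPEs and weak SPEs. We also give a complete classification for the existence of a (weak) SPE whose outcome satisfies a given specification.

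## 1 Introduction

Reactive synthesis is classically modelled by a zero-sum game between a system and a hostile environment. When several components pursue goals of their own, the model becomes a multiplayer game on a graph, and winning strategies give way to equilibria. A *Nash equilibrium* (NE) resists every unilateral deviation. A *subgame perfect equilibrium* (SPE) does so after every history, which rules out threats that a player would not want to carry out. A *weak SPE* [7] does so after every history for the deviations that change finitely many decisions.

The basic algorithmic question is the *constrained existence problem*: is there an equilibrium whose payoff lies between two given thresholds? Brihaye, Bruyère, Goeminne and Raskin [6] studied it for weak SPEs and nine classical kinds of objectives. It is P-complete for Büchi objectives [17], NP-complete for co-Büchi objectives, and PSPACE-complete for Reachability and Safety objectives [6]. Such a list does not say what happens for other objectives, nor which property of an objective is responsible for its complexity.

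**Main contributions.** We answer both questions for all ω-regular objectives. We fix an ω-regular function $g$ from infinite words to a finite set of gains, and every player applies $g$ to his own colouring of the graph.

- We classify the constrained existence problem for every $g$ and for NEs, SPEs and weak SPEs (Theorem 6). Only five complexities occur. They are governed by two decidable invariants, which describe how the gain depends on a finite prefix and how it depends on the behaviour in the limit.
- For a nontrivial Boolean objective with a neutral colour, the result for (weak) SPEs is simple to state (Corollary 8). The problem is P-complete for Büchi objectives and NP-complete for all other Muller objectives. It is EXPTIME-complete if the automaton of residuals has a cycle other than a self-loop, and PSPACE-complete in every remaining case. In particular, one request–response condition per player already makes it EXPTIME-complete.
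- We classify, for every $g$, the existence of a (weak) SPE whose outcome satisfies a given specification (Theorem 7). This is the question underlying cooperative rational synthesis [14] and rational verification. Its borders of tractability are different.

**Related work and additional contributions.** NEs for the classical objectives were studied in [20, 2]. For SPEs and Parity objectives, the problem is NP-complete [5]. The closest general result is due to Bruyère, Grandmont, Meunier and Raskin [8]. When automata for the payoffs are part of the input, they prove EXPTIME-completeness for SPEs, already with two players, and already with three payoffs per player. They also prove PSPACE-completeness for NEs with a fixed number of payoffs. These are worst cases over all objectives, whereas we determine the complexity of each objective. We also show that each of our problems is fixed parameter tractable in the number of players.

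Several ingredients come from earlier work. The description of equilibrium outcomes by a fixpoint is due to [16, 4, 5] for SPEs and to [6, 3] for weak SPEs; we include a proof of the form we need. The use of idempotents as objects of a category is classical [19], and Lemma 11 is in the spirit of Simon's theorem on graph congruences [12]. Our reductions build on the co-Büchi reduction of [20], the QBF reduction of [6], and the encoding of memory in a semigroup used for intersection problems [9, 15]. Zero-sum games with many request–response pairs are known to be EXPTIME-complete [11].

**Structure of the paper.** Section 2 defines the problems and the invariants, and states the classification. Section 3 characterizes equilibrium outcomes and reduces their computation to questions about paths. Section 4 proves the upper and lower bounds. Section 5 concludes.

## 2 Preliminaries

### 2.1 Multiplayer games

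Fix a finite set $C$ of colours, a set $D=\{0,\dots,m\}$, and a function $g:C^\omega\to D$ such that each $g^{-1}(k)$ is ω-regular. Boolean objectives are the case $m=1$. The function $g$ is not part of the input, so all constants may depend on it.

**Definition 1 ($g$-game).** A *$g$-game* $\mathcal G$ consists of:

- a finite set $\Pi$ of players;
- a finite graph $(V,E)$ in which every vertex has a successor, with an initial vertex $v_0$;
- a partition $(V_i)_{i\in\Pi}$ of $V$, whose parts may be empty;
- a colouring $c_i:V\to C$ for each player $i$.

A *play* is an infinite path and a *history* is a finite path. The gain of player $i$ on a play $\rho$ is $\mathrm{Gain}_i(\rho)=g(c_i(\rho))$. The vector of all gains is the *payoff* of $\rho$.

Players with different gain functions from a fixed finite list are also covered: let the first colour select the function.

### 2.2 Solution concepts

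A *strategy* of player $i$ chooses a successor after each history ending in $V_i$. A profile of strategies determines one play from $v_0$, its *outcome*. More generally it determines a continuation of each history, called a *subgame outcome*. In the *subgame* after a history, gains are evaluated on the whole play, including that history.

**Definition 2 (Equilibria).** A profile is an *NE* if no player can increase his gain by changing only his own strategy. It is an *SPE* if it is an NE in every subgame. It is a *weak SPE* if, in every subgame, no player can increase his gain by changing his strategy on finitely many histories.

**Definition 3 (Problems).** For each concept of equilibrium we consider two problems.

- *Constraint problem.* Given a $g$-game and $x,y\in D^\Pi$, is there an equilibrium whose outcome has a payoff $p$ with $x\le p\le y$?
- *Specification problem.* Given a $g$-game and a nondeterministic Büchi automaton over $V$, is there an equilibrium whose outcome is accepted?

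### 2.3 Types of gain functions

We use standard facts on finite semigroups and Green's relations $\mathcal J$ and $\mathcal R$, which can be found in [18].

Let $\varphi:C^+\to T$ be the syntactic morphism of $g$. It identifies $u$ and $u'$ when, for all $w,w'\in C^*$ and $z\in C^+$,
$$g(wuw'z^\omega)=g(wu'w'z^\omega)\quad\text{and}\quad g(w(uw')^\omega)=g(w(u'w')^\omega).$$
The semigroup $T$ is finite and computable from automata for $g$, and $g(u_1u_2\cdots)$ depends only on the sequence $\varphi(u_1),\varphi(u_2),\dots$ [1, 18].

Choose $d\ge1$ with $\varphi(C^d)=\varphi(C^{2d})$, and call this set $S$. It is a semigroup with $S=S^2$, and each of its elements is the image of a word of length $d$. We regard $g$ as a function on $S^\omega$. Its value does not change when consecutive terms are multiplied together.

The *residual* of $s\in S$ is the function $g_s:z\mapsto g(sz)$ on $S^\omega$. The semigroup acts on residuals by $g_s\cdot t=g_{st}$. A *tail* is a sequence of the form $st^\omega$. By Ramsey's theorem, every sequence in $S^\omega$ can be regrouped into a tail.

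**Definition 4 (Residual graph).** The *nodes* of the graph $\Gamma$ are the pairs $(q,e)$, where $q$ is a residual, $e\in S$ is idempotent, and $qe=q$. For each idempotent $f$ and each $s\in eSf$, there is an *arrow* labelled $s$ from $(q,e)$ to $(qs,f)$. An infinite path from $(q,e)$ with labels $s_1,s_2,\dots$ has *value* $q(s_1s_2\cdots)$.

Intuitively, $e$ is a way of waiting at $q$. An infinite path has the same value as each of its suffixes.

For a node $N=(q,e)$, let $M(N)=\{s\in eSe : qs=q\}$. This is a monoid with identity $e$. For $s\in M(N)$ put $[s]=q(s^\omega)$, the node being understood. We use three facts, in which $K$ is a subsemigroup of $M(N)$.

- **(F1)** We have $[st]=[ts]$ and $[s^n]=[s]$. So the value of a closed path $u$, defined as that of $u^\omega$, is invariant under rotations and powers.
- **(F2)** Two $\mathcal J$-equivalent idempotents of $K$ have the form $st$ and $ts$, so they have the same value. Hence all elements of the minimal ideal $\mathrm{Min}(K)$ have the same value $\gamma(K)$, the *generic value* of $K$.
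- **(F3)** By Ramsey's theorem, a sequence in $K^\omega$ can be regrouped as $sff\cdots$ with $f$ idempotent, and it then has value $[f]$. The groups can be taken arbitrarily long. So if an ideal of $K$ contains infinitely many terms of the sequence, it contains $f$.

We write $\langle s_1,\dots,s_n\rangle$ for the subsemigroup generated by $s_1,\dots,s_n$.

**Definition 5 (Types).** The function $g$ is

- *static* if $qs=q$ for every node $(q,e)$ and every $s\in eSe$;
- *cyclic* if $qs\ne q=qst$ for some node $(q,e)$ and some $s,t\in eSe$;
- *acyclic* if it is neither static nor cyclic.

It has one of the following *limit properties* if the corresponding condition holds at every node $N=(q,e)$, for all elements and subsemigroups of $M(N)$:

- *flat*: $[s]=[e]$;
- *Büchi-like*: $[st]=\max([s],[t])$;
- *Muller-like*: $[s_1\cdots s_n]=\gamma(\langle s_1,\dots,s_n\rangle)$;
- *monotone*: $[s]\le\gamma(K)$ whenever $s\in K$;
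- *dominated*: $[s_1\cdots s_n]\le\gamma(\langle s_1,\dots,s_n\rangle)$.

A flat function is Büchi-like. A Büchi-like function is Muller-like and monotone, because $\gamma(K)$ is then the largest value of a generator of $K$. Muller-like functions and monotone functions are dominated. All these properties are decidable, since the finitely many pairs $(\{s_1,\dots,s_n\},s_1\cdots s_n)$ can be computed by saturation.

### 2.4 The classification

Completeness is meant under logspace reductions.

**Theorem 6.** *For every $g$, the complexity of the constraint problem is given by Table 1. Each entry other than the first is a completeness result.*

| | flat | Büchi-like, not flat | Muller-like, not Büchi-like | not Muller-like |
|---|---|---|---|---|
| static: NE, SPE, weak SPE | in LOGSPACE | P | NP | PSPACE |
| acyclic: NE | NP | NP | NP | PSPACE |
| acyclic: SPE, weak SPE | PSPACE | PSPACE | PSPACE | PSPACE |
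| cyclic: NE | PSPACE | PSPACE | PSPACE | PSPACE |
| cyclic: SPE, weak SPE | EXPTIME | EXPTIME | EXPTIME | EXPTIME |

Table 1: Complexity classes of the constraint problem.

**Theorem 7.** *For SPEs and for weak SPEs, the specification problem is EXPTIME-complete if $g$ is cyclic, and PSPACE-complete if $g$ is acyclic. If $g$ is static, it is*

- *NL-complete if $g$ is flat;*
- *P-complete if $g$ is monotone and not flat;*
- *NP-complete if $g$ is dominated and not monotone;*
- *PSPACE-complete if $g$ is not dominated.*

A colour is *neutral* if any two words that coincide after erasing it have the same gain. Reachability, Safety, Büchi, co-Büchi and Parity objectives have a neutral colour. Let $\mathrm{Inf}(w)$ be the set of colours occurring infinitely often in $w$.

**Corollary 8.** *Let $L\notin\{\emptyset,C^\omega\}$ be an ω-regular objective with a neutral colour. The constraint problem for SPEs, and for weak SPEs, is*

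1. *P-complete if $L=\{w:\mathrm{Inf}(w)\cap F\ne\emptyset\}$ for some $F\subseteq C$;*
2. *NP-complete if $L$ is not of this form, but membership in $L$ depends only on $\mathrm{Inf}(w)$;*
3. *EXPTIME-complete if $(uvw)^{-1}L=u^{-1}L\ne(uv)^{-1}L$ for some finite words $u,v,w$;*
4. *PSPACE-complete in all other cases.*

*Proof.* The neutral colour is mapped to an identity $1$ of $T$, and $S=T$. Each condition of Definition 5 that holds at $(q,1)$ for all its elements also holds at $(q,e)$, and a witness of cyclicity at $(q,e)$ is one at $(q,1)$. So only the nodes $(q,1)$ matter. Thus $L$ is static if and only if it is prefix-independent, and cyclic exactly in case 3.

Let $L$ be static. It is not flat, since it is nontrivial. If it is Muller-like, then by (F3) the gain of $w$ is the generic value of the semigroup generated by $\varphi(\mathrm{Inf}(w))$. If it is Büchi-like, this gain is the largest $[\varphi(c)]$ with $c\in\mathrm{Inf}(w)$. Conversely, objectives as in case 1 are static and Büchi-like, and objectives determined by $\mathrm{Inf}(w)$ are static and Muller-like. Now apply Theorem 6. ∎

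**Example 9.** The first three objectives below have an additional neutral colour.

- "Every request is eventually granted" is cyclic, since one can pass back and forth between having a pending request and having none. The constraint problem is PSPACE-complete for NEs and EXPTIME-complete for (weak) SPEs.
- "From some point on, requests and grants alternate" is static and not dominated. The constraint problem is PSPACE-complete for all three concepts.
- "Both $a$ and $b$ occur infinitely often" is static, Muller-like and monotone, but not Büchi-like. For (weak) SPEs, the constraint problem is NP-complete and the specification problem is P-complete.
- Over $\{a,b\}$, "the factor $aa$ occurs infinitely often" is static and Büchi-like. Indeed, the elements of $eSe$ have representatives that begin and end with a fixed representative of $e$. The constraint problem is P-complete. It becomes PSPACE-complete when a neutral colour is added.

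## 3 Characterization

### 3.1 The extended game

We first make the gains prefix-independent. For each $s\in S$, fix an idempotent $e(s)$ and a factorization $s=l(s)r(s)$ with $l(s)e(s)=l(s)$ and $e(s)r(s)=r(s)$. To obtain one, write $s$ as a product of $|S|+2$ elements. Two proper prefixes of this product are equal, say $p=pt$, and $s=pr$ for some $r\in S$. Take $l(s)=p$, let $e(s)$ be the idempotent power of $t$, and put $r(s)=e(s)r$.

Cut a word $w\in C^\omega$ into blocks of length $d$, with images $s_1,s_2,\dots$. The nodes
$$N_j=\big(g_{s_1\cdots s_{j-1}l(s_j)},\ e(s_j)\big),\qquad j\ge1,$$
are joined by arrows labelled $r(s_j)l(s_{j+1})$. This path has value $g(w)$. Its $j$-th arrow is determined by $N_j$, $s_j$ and $s_{j+1}$.

The *extended game* $\widehat{\mathcal G}$ computes this path for every player. Its vertices are of two kinds:

- the histories from $v_0$ with fewer than $d$ vertices;
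- the pairs $(\pi,(N^i)_{i\in\Pi})$, where $\pi$ consists of the last complete block of $d$ vertices followed by fewer than $d$ further vertices, and $N^i$ is a node whose idempotent is the one given by this block and the colouring $c_i$.

The owner is that of the last vertex of $\mathcal G$ visited, and edges follow those of $\mathcal G$. An edge that completes a block other than the first *carries* one arrow for each player. The gain of a player on a play of $\widehat{\mathcal G}$ is the value of the path of $\Gamma$ that it carries for him.

These gains are prefix-independent. The games $\mathcal G$ and $\widehat{\mathcal G}$ have the same tree of histories and the same payoffs, hence the same equilibria. If $n$ is the size of the input, $\widehat{\mathcal G}$ has size $2^{O(|\Pi|)}n^{O(1)}$.

Two vertices of the second kind are in the same *layer* if, for each $i$, their nodes $N^i$ are in the same strongly connected component of $\Gamma$. The vertices of the first kind form one more layer, which precedes all others. The other layers are ordered by componentwise reachability in $\Gamma$. An edge stays in its layer or goes to a later one, and chains of layers have length $O(|\Pi|)$.

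**Lemma 10.** *If $g$ is not cyclic, every layer has polynomial size. If $g$ is static, no arrow leaves its component of $\Gamma$, and $\widehat{\mathcal G}$ has polynomially many reachable vertices.*

*Proof.* If $(q,e)$ and $(q',e)$ are in the same component, then $q'=qs$ and $q=q't$ for some $s,t\in eSe$. So $q=q'$ unless $g$ is cyclic. Within a layer, the nodes are therefore determined by $\pi$.

If $g$ is static, an arrow from $(q,e)$ to $(qs,f)$ is undone by the arrow labelled $fe$, because $qs\cdot fe=q\cdot se=q$. So the first block determines the layer of the rest of the play. ∎

### 3.2 Generic paths

Let $Z$ be a nonempty strongly connected set of edges of $\Gamma$, of $\widehat{\mathcal G}$, or of a product of $\widehat{\mathcal G}$ with an automaton. In the last two cases, fix a player and read the arrows carried for him. For a vertex $z$ of $Z$ with node $N$, the products of the labels along the closed paths of $Z$ at $z$ form a subsemigroup $K_z$ of $M(N)$.

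An infinite path is *generic for $Z$* if it eventually stays in $Z$ and contains every finite path of $Z$ infinitely often. By (F3), it has value $\gamma(K_z)$ for every $z$. We denote this value by $\gamma(Z)$, and use the same notation for the vector of these values over all players. It is computable in polynomial time, since $K_z$ is found by a reachability computation in the product of $Z$ and $S$.

The next lemma turns the local conditions of Definition 5 into properties of arbitrary graphs. An edge is *recurrent* in a path if it occurs infinitely often.

**Lemma 11.**

1. *Consider an infinite path whose set of recurrent edges is $Z$. If $g$ is dominated, its value is at most $\gamma(Z)$. If $g$ is Muller-like, its value equals $\gamma(Z)$.*
2. *If $g$ is monotone and $Z\subseteq Z'$, then $\gamma(Z)\le\gamma(Z')$.*
3. *If $g$ is Büchi-like, the arrows can be given weights in $D$ so that the value of every infinite path of $\Gamma$ is the largest weight of a recurrent arrow.*

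*Proof.* (1) Call a closed path of $Z$ *full* if it uses every edge of $Z$. By (F3), the given path has the same value $k$ as some full path. We claim that every finite path $w$ of $Z$ is a factor of a full path of value at least $k$, and of value exactly $k$ in the Muller-like case.

We use induction on the length of $w$. The case of one edge is clear. Suppose that a suitable full path $u$ contains $w$, and let $a$ be an edge of $Z$ that can follow $w$. The path $u^\omega$ has a factor $u_1$ that begins with $a$ and ends with $w$. This factor is closed. After rotating $u$ and taking a power, we have $u=u_1u_2$, with $u_2$ closed at the same vertex.

Let $s_1,s_2$ be the products along $u_1,u_2$. The value of $u$ is $[s_1s_2]$, which is at most $\gamma(\langle s_1,s_2\rangle)$, with equality in the Muller-like case. This generic value is the value of some concatenation $u'$ of copies of $u_1$ and $u_2$ whose product lies in the minimal ideal. As that set is an ideal, we may take $u'$ to begin with $u_1u_1u_2$. Then $u'$ is full and contains $wa$, which proves the claim.

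Apply the claim to a closed path $w$ at $z$ whose product lies in $\mathrm{Min}(K_z)$. A closed path of $Z$ containing $w$ has value $\gamma(Z)$, as one sees by rotating it so that it begins with $w$.

(2) For $z$ in $Z$, we have $\gamma(Z)=[s]$ for some $s\in K_z$, and $s$ also belongs to the corresponding semigroup for $Z'$.

(3) Let the weight of an arrow be the least value of a closed path through it, or $0$ if there is none. Consider a path with recurrent set $Z$, and let $k$ be the largest weight in $Z$. Its value $\gamma(Z)$ is that of a full path, so it is at least $k$.

Conversely, choose through each arrow of $Z$ a closed path of value at most $k$. Two closed paths with a common node can be rotated and concatenated, and the result has the larger of their two values. Since $Z$ is connected, all the chosen paths merge into one closed path of value at most $k$, with a set of arrows $Z'\supseteq Z$. By (1) and (2), $\gamma(Z)\le\gamma(Z')\le k$. ∎

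### 3.3 Equilibrium outcomes

In the rest of Section 3, vertices and plays are those of $\widehat{\mathcal G}$. A *requirement* is a map $\lambda$ from vertices to $D\cup\{\infty\}$. A play is *$\lambda$-consistent* if, for each vertex $v$ on it, the owner of $v$ gains at least $\lambda(v)$.

**Definition 12 (Punishment regions).** For a player $i$ and $k\in D$, a vertex $u$ belongs to $W(\lambda,i,k)$ under the following condition.

- *NEs.* The other players can jointly ensure $\mathrm{Gain}_i\le k$ from $u$.
- *Weak SPEs.* Some $\lambda$-consistent play from $u$ has $\mathrm{Gain}_i\le k$.
- *SPEs.* Prover wins the following *punishment game* from $u$. She proposes a $\lambda$-consistent play from the current vertex with $\mathrm{Gain}_i\le k$, and loses if there is none. Challenger may accept it, and then he loses. Otherwise he follows it up to a vertex of player $i$ and moves to any successor, which becomes the current vertex. If this happens forever, Prover wins when the play so built has $\mathrm{Gain}_i\le k$.

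For a vertex $v$ of player $i$, let $\Phi(\lambda)(v)$ be the least $k$ such that all successors of $v$ lie in $W(\lambda,i,k)$, or $\infty$ if there is none. The operator $\Phi$ is monotone. Let $\lambda^*$ be its least fixpoint, which is also the least $\lambda$ with $\Phi(\lambda)\le\lambda$.

**Proposition 13 (Characterization).** *For each of the three concepts, the equilibrium outcomes are exactly the $\lambda^*$-consistent plays from the initial vertex.*

*Proof.* For NEs, $\Phi$ does not depend on $\lambda$. If $\rho$ is an NE outcome, the other players' strategies hold player $i$ to $\mathrm{Gain}_i(\rho)$ from every successor of each of his vertices on $\rho$. So $\rho$ is $\lambda^*$-consistent. Conversely, let the players follow a $\lambda^*$-consistent play, and if the first deviation is made by player $i$ at $v$, let the others hold him to $\lambda^*(v)$. This is an NE. We now treat the other two concepts.

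(⇒) Let $\sigma$ be an equilibrium. For reachable $v$, let $\lambda(v)$ be the least gain of the owner of $v$ in a subgame outcome after a history ending in $v$. Put $\lambda(v)=\infty$ elsewhere. All subgame outcomes are $\lambda$-consistent, by prefix-independence.

Take a history that attains $\lambda(v)=k$, let $i$ own $v$, and let $v'$ be a successor of $v$. The subgame outcome after moving to $v'$ gives player $i$ at most $k$, since this move changes at most one decision. If $\sigma$ is an SPE, Prover wins from $v'$ by always proposing the subgame outcome of $\sigma$, because all the resulting plays come from deviations of player $i$ alone. In both cases $v'\in W(\lambda,i,k)$. Hence $\Phi(\lambda)\le\lambda$ and $\lambda^*\le\lambda$, so the outcome of $\sigma$ is $\lambda^*$-consistent.

(⇐) Let $\rho$ be $\lambda^*$-consistent. If $\lambda^*(v)$ is finite, a $\lambda^*$-consistent play starts from each successor of $v$, so $\lambda^*$ is finite there too. Hence $\lambda^*$ is finite on all reachable vertices. The players follow a *current play*, initially $\rho$, which is always $\lambda^*$-consistent. Suppose that player $i$ leaves it by moving from $v$ to $v'$.

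For weak SPEs, the new current play is a $\lambda^*$-consistent play from $v'$ with $\mathrm{Gain}_i\le\lambda^*(v)$. The previous one gave him at least $\lambda^*(v)$. So finitely many deviations never increase his gain.

For SPEs, the new current play is Prover's first proposal in a winning strategy from $v'$ against $i$ at level $\lambda^*(v)$. There is one exception: if a punishment of $i$ at this same level is already in progress, it continues, and the deviation is treated as Challenger's move.

A deviation at $v$ during a punishment of $i$ at level $k$ satisfies $\lambda^*(v)\le k$, since the proposal is $\lambda^*$-consistent. So when only player $i$ deviates, the levels do not increase, and eventually a single punishment stays in force. His gain is then at most $\lambda^*(v)$, where $v$ is the vertex of his first deviation. This is at most his gain on the play that he left. The argument applies in every subgame. ∎

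### 3.4 Existence of a play with a given payoff

A *query* consists of:

- a subgraph $H$ of the product of $\widehat{\mathcal G}$ with an automaton of polynomial size, and a starting vertex in $H$;
- a parity condition on the edges of $H$, with a constant number of priorities;
- a requirement $\lambda$ and thresholds $x,y$.

A *solution* is an infinite path of $H$ from the starting vertex, whose largest recurrent priority is even, and whose projection is $\lambda$-consistent with payoff between $x$ and $y$. The query is *one-sided* if $y=(m,\dots,m)$.

A *symbolic path* is a simple path leading to a strongly connected set of edges $Z$, together with $Z$. It stands for a path that continues generically in $Z$, so its payoff is $\gamma(Z)$. Given the values of $\lambda$ on its vertices, one checks in polynomial time whether a symbolic path of $H$ is a solution.

**Lemma 14.**

1. *Every query can be answered in time $2^{O(|\Pi|)}n^{O(1)}$. It can also be answered in polynomial space, given oracles for $H$ and $\lambda$.*
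2. *Suppose that $g$ is not cyclic, and that either $g$ is Muller-like, or $g$ is dominated and the query is one-sided. Then every solution can be replaced by a symbolic solution of polynomial size that uses only vertices of the given one.*
3. *Suppose that $g$ is static, and that either $g$ is Büchi-like, or $g$ is monotone and the query is one-sided. Then the query, on the reachable part of $\widehat{\mathcal G}$, can be answered in polynomial time.*

*Proof.* (1) Try each payoff $p$ with $x\le p\le y$, and keep the vertices $v$ whose owner $i$ has $\lambda(v)\le p_i$. Take the product with a Büchi automaton for the parity condition and, for each $i$, with a fixed Büchi automaton for the paths of $\Gamma$ of value $p_i$. Then test generalized Büchi nonemptiness. Vertices of this product have polynomial descriptions, so Savitch's algorithm performs the test in polynomial space.

(2) By Lemma 10, a solution visits polynomially many distinct vertices. Let $Z$ be its set of recurrent edges, and keep a simple path to $Z$ among the visited vertices. The parity condition still holds. By Lemma 11(1), the payoff does not decrease, and it is unchanged in the Muller-like case. So we still have a solution.

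(3) The graph $H$ has polynomial size by Lemma 10. For each even priority $c$, delete the edges of larger priority. In the Büchi-like case, also delete the edges that carry, for some player $i$, an arrow of weight greater than $y_i$. Then repeat the following step until nothing changes: in each nontrivial strongly connected component $Z$, delete the vertices $v$ whose owner $i$ has $\lambda(v)>\gamma(Z)_i$.

Accept if some final component $Z$ contains the priority $c$, satisfies $\gamma(Z)\ge x$, and is reachable in $H$ through vertices whose requirements are met by $\gamma(Z)$. Such a component gives a symbolic solution. Indeed $\gamma(Z)\le y$, either trivially or by Lemma 11(3).

Conversely, take a solution with payoff $p$, recurrent set $Z_0$, and largest recurrent priority $c$. The set $Z_0$ survives the initial deletions. Whenever $Z_0\subseteq Z$, Lemma 11 gives $p\le\gamma(Z_0)\le\gamma(Z)$. So no vertex of $Z_0$ is ever deleted, and the final component containing it passes the test. ∎

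**Lemma 15.** *For NEs, each value $\lambda^*(v)$ is computable in polynomial time. For SPEs and weak SPEs, $W(\lambda,i,k)$ is computable with a number of one-sided queries polynomial in the size of $\widehat{\mathcal G}$.*

*Proof.* Consider the sequences of arrows that have a suffix which is a path of value at most $k$. Let $\mathcal P$ be a deterministic parity automaton for this language, with priorities $0,\dots,c$ on transitions and all states reachable. It has constant size. As the language is prefix-independent, every state accepts it. We run $\mathcal P$ on the arrows carried for player $i$. An edge without an arrow keeps the state and has priority $0$.

For NEs, we can forget the nodes of the other players. What remains, in product with $\mathcal P$, is a parity game of polynomial size with a constant number of priorities. For weak SPEs, membership in $W(\lambda,i,k)$ is one query on $\widehat{\mathcal G}\times\mathcal P$.

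For SPEs, let $H_0$ be this product with a third component that records the largest priority seen so far. A *position* is a pair $(u,p)$ of a vertex and a state of $\mathcal P$. Prover's proposals from $(u,p)$ are the solutions, with trivial thresholds, of the query on $H_0$ from $(u,p,0)$. The *deviation set* of a proposal consists of all $H_0$-successors of those of its vertices that belong to player $i$.

The punishment game is thus a finite parity game. Prover chooses the deviation set of a proposal, and Challenger chooses a triple $(u',p',c')$ in it. The game moves to $(u',p')$ with priority $c'$. A player who cannot move loses.

Prover's winning region is given by the usual $c+1$ nested fixpoints [13] of the operator
$$\mathrm{Pre}(X_0,\dots,X_c)=\{(u,p):\text{some proposal has }(u',p')\in X_{c'}\text{ for all }(u',p',c')\text{ in its deviation set}\}.$$
Since $c$ is constant, the number of evaluations is polynomial in the number of positions. Membership in $\mathrm{Pre}(X_0,\dots,X_c)$ is a one-sided query: delete from $H_0$ each vertex of player $i$ that has a successor $(u',p',c')$ with $(u',p')\notin X_{c'}$. ∎

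## 4 Complexity classes

### 4.1 Easiness

By Proposition 13, each of our problems is a single *final query* with $\lambda=\lambda^*$. For the constraint problem, it is on $\widehat{\mathcal G}$ with a trivial parity condition. For the specification problem, it is on the product with the specification, and it is one-sided.

**Proposition 16.**

1. *For every $g$ and all three concepts, both problems are solvable in time $2^{O(|\Pi|)}n^{O(1)}$.*
2. *Both problems are in PSPACE for NEs. If $g$ is not cyclic, they are in PSPACE for SPEs and weak SPEs.*
3. *If $g$ is static, then for all three concepts the constraint problem is in P when $g$ is Büchi-like, and in NP when $g$ is Muller-like. The specification problem is in P when $g$ is monotone, and in NP when $g$ is dominated.*
4. *If $g$ is acyclic and Muller-like, the constraint problem for NEs is in NP.*
5. *If $g$ is static and flat, the constraint problem is in LOGSPACE and the specification problem is in NL.*

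*Proof.* All statements on NEs in (1)–(4) follow by applying Lemma 14 to the final query, since $\lambda^*$ can be evaluated in polynomial time. We prove (1)–(3) for the other two concepts.

(1) Iterating $\Phi$ from the zero requirement reaches $\lambda^*$ in a number of steps linear in the size of $\widehat{\mathcal G}$. Apply Lemmas 15 and 14(1).

(2) We describe a recursive procedure that, given a layer $\Lambda$, returns the restrictions to $\Lambda$ of $\lambda^*$ and of all the sets $W(\lambda^*,i,k)$. Its output has polynomial size by Lemma 10.

At a vertex of $\Lambda$, both $\Phi(\lambda)$ and $W(\lambda,i,k)$ depend only on the values of $\lambda$ on $\Lambda$ and on later layers. So $\lambda^*$ is obtained on $\Lambda$ by iterating $\Phi$ from zero, with $\lambda$ fixed to $\lambda^*$ on later layers. During this iteration, $W(\lambda,i,k)$ agrees with $W(\lambda^*,i,k)$ on later layers.

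On $\Lambda$, we compute $W(\lambda,i,k)$ as in Lemma 15, storing only the positions of $\Lambda$. A deviation to a later layer is winning for Prover exactly when it leads into $W(\lambda^*,i,k)$, by prefix-independence. Each query involves only $\Lambda$ and later layers. We answer it in polynomial space by Lemma 14(1), making a recursive call whenever information about a later layer is needed.

Each call uses polynomial space of its own, and the recursion has depth $O(|\Pi|)$. The final query is answered in the same way.

(3) The reachable part of $\widehat{\mathcal G}$ has polynomial size. For membership in P, iterate $\Phi$ and use Lemmas 15 and 14(3).

For membership in NP, guess a requirement $\lambda$, a symbolic solution of the final query for $\lambda$, and a certificate of $\Phi(\lambda)\le\lambda$. This is sound because $\lambda^*\le\lambda$. It remains to show that polynomial certificates exist for $\lambda=\lambda^*$. For weak SPEs, Lemma 14(2) gives one symbolic path for each membership $u\in W(\lambda,i,k)$.

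For SPEs, parity games are positionally determined [13], so Prover wins with one proposal per winning position. By Lemma 14(2), each proposal can be replaced by a symbolic one that uses only its vertices in $H_0$. Deviation sets can only shrink, so the strategy remains winning. To verify it, check the proposals, check that their deviation sets lead to positions with a proposal, and check that every cycle among positions has an even largest priority. This takes polynomial time.

(5) If $g$ is flat, all closed paths through a node have the same value. Any two nodes of a component lie on a common closed path, so all closed paths of the component have the same value. By (F3) and Lemma 10, $g(w)$ therefore depends only on the first $d$ letters of $w$.

The game is thus a finite game of depth $d$, in which SPEs and weak SPEs coincide. For each concept, $\lambda^*$ is computed by a recursion of constant depth whose steps range over polynomially many histories. So logarithmic space suffices to decide which histories with $d$ vertices begin an equilibrium outcome. Every continuation of such a history is an equilibrium outcome. For the specification problem, it remains to test Büchi nonemptiness, which is in NL. ∎

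### 4.2 Conventions for the reductions

Each reduction fixes a node $(q,e)$ and an element $s_0$ with $q=g_{s_0}$. We label vertices by elements of $S$, one for each player, and say that the player *reads* his label. Replacing each vertex by a path of $d$ vertices gives a $g$-game.

Everybody reads $s_0$ at the initial vertex, and unspecified labels are $e$. A *sink* consists of a vertex followed by a vertex with a self-loop, so that each player can be made to read any prescribed tail there. The *dummy* is a player who reads only $e$ after the initial vertex. He is indifferent between all plays.

Our specifications have three forms. Each can be expressed by thresholds, using an extra player who owns no vertex.

- *End in one of some given sinks.* He reads there a tail $z^*$ with $q(z^*)\ne q(e^\omega)$, and must gain exactly $q(z^*)$.
- *Avoid a given sink.* He reads $z^*$ there, and must gain exactly $q(e^\omega)$.
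- *Visit a given vertex infinitely often.* He reads there an element $o\in M(q,e)$ with $[o]\ne[e]$, and must gain exactly $[o]$.

The required $z^*$ or $o$ exists in each case below.

A *Boolean program* has finitely many bits, initially $0$, and finitely many control states. A control state is accepting, rejecting, an existential or universal branching, or an *access* to a bit $j$. For each value $b$ of that bit, an access specifies a value $b'$ to write and a next state.

We assume that all runs terminate, and that the accepting state can be reached only with all bits equal to $0$. Acceptance is EXPTIME-complete for such programs, and PSPACE-complete for programs without branching. Indeed, they directly encode alternating, respectively deterministic, polynomial-space Turing machines equipped with a step counter [10].

In our simulations the dummy *guesses* the value $b$ at each access. Bit $j$ is stored by two players $P_{j,0}$ and $P_{j,1}$. As long as all guesses are right, $P_{j,b}$ is *marked* if and only if the bit equals $b$. The meaning of being marked is given in each proof.

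### 4.3 P-hardness and NP-hardness

**Proposition 17.** *If $g$ is not flat, both problems are P-hard for all three concepts.*

*Proof.* At a suitable node there are tails $z_0,z_1$ with $q(z_0)<q(z_1)$. Turn a monotone Boolean circuit into a game in which one player owns the OR gates, another owns the AND gates, and the inputs are sinks. The first player reads $z_1$ in true sinks and $z_0$ in false sinks. The second reads the opposite. The specification is to end in a true sink.

If the circuit is true, backward induction gives an SPE satisfying the specification. Otherwise, the second player has a profitable finite deviation from any profile that satisfies it. ∎

**Proposition 18.**

1. *If $g$ is not monotone, both problems are NP-hard for all three concepts.*
2. *If $g$ is Muller-like and not Büchi-like, the constraint problem is NP-hard for all three concepts.*
3. *If $g$ is acyclic, the constraint problem is NP-hard for all three concepts.*

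*Proof.* We reduce from satisfiability of a CNF formula with variables $X_j$. In (1) and (2), the dummy cycles through the clauses forever and chooses a literal vertex in each.

(1) Take $s\in K$ with $[s]>\gamma(K)$, and take $t\in\mathrm{Min}(K)$. Player $j$ reads $t$ at the vertices of the literal $X_j$, and $s$ at all other noninitial vertices. By (F3), he gains $\gamma(K)$ if $X_j$ is visited infinitely often, and $[s]$ otherwise. He owns the vertices of $\neg X_j$, where he may exit to a sink $\bot$. The specification is to avoid $\bot$.

Given a satisfying valuation, let the dummy always choose a true literal, and let player $j$ exit if and only if $X_j$ is true. From each of his vertices, player $j$ then obtains his best gain $[s]$. So this is an SPE, and its outcome avoids $\bot$.

Conversely, an equilibrium outcome that avoids $\bot$ cannot visit both $X_j$ and $\neg X_j$ infinitely often, since player $j$ would profit from exiting. The recurrent literals thus define a satisfying valuation.

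(2) By (1), we may assume that $g$ is monotone. Then there are $s,t$ with $[st]>k:=\max([s],[t])$. Add the clauses $X_j\vee\neg X_j$ to the formula. The dummy owns all vertices, so every play is an SPE outcome. Player $j$ reads $s$ at $X_j$ and $t$ at $\neg X_j$. Since $g$ is Muller-like, he gains $[st]$ if both literals are recurrent, and at most $k$ otherwise. So the formula is satisfiable if and only if some play gives all these players at most $k$.

(3) Take a node $(q,e)$ and $s\in eSe$ with $qs\ne q$. Since $g$ is not cyclic, the sequence $q,qs,qs^2,\dots$ is eventually constant. Replacing $q$ by one of its terms, we may assume that $q\ne qs=qs^2$. Choose a tail $z$ with $q(z)\ne(qs)(z)$.

The dummy owns all vertices and chooses a value for each variable in turn. There is one player per clause, who reads $s$ whenever one of his literals is made true, and reads $z$ in a final sink. All clause players can gain exactly $(qs)(z)$ if and only if the formula is satisfiable. ∎

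### 4.4 PSPACE-hardness from the limit behaviour

**Proposition 19.** *For all three concepts, the constraint problem is PSPACE-hard if $g$ is not Muller-like, and the specification problem is PSPACE-hard if $g$ is not dominated.*

*Proof.* Take $s_1,\dots,s_r$ violating the relevant condition. Put $B=\{s_1,\dots,s_r\}$, $K=\langle B\rangle$, $K^1=K\cup\{e\}$ and $\alpha=[s_1\cdots s_r]$. Call a value *good* if it equals $\alpha$, for the constraint problem, or if it is at least $\alpha$, for the specification problem. In both cases $\gamma(K)$ is not good.

*A memory cell inside $K$.* Let $X$ be the ideal of $K$ formed by the products that involve every element of $B$. It contains an idempotent of good value, namely a power of $s_1\cdots s_r$. Choose such an idempotent $f\in X$ that is $\mathcal J$-minimal in $K$ among them.

The set $I=\{t\in K:t<_{\mathcal J}f\}$ is an ideal contained in $X$. It contains $\mathrm{Min}(K)$, and none of its idempotents has a good value. Let $R$ be the $\mathcal R$-class of $f$. Since $K$ is finite, $RK\subseteq R\cup I$. Moreover, each element of $R$ can be turned into any other by right multiplication by an element of $K^1$.

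Multiply $f$ by an element of $\mathrm{Min}(K)$, one generator at a time. This leaves $R$ at some step, so there are $r_0\in R$ and $a\in B$ with $r_0a\in I$. Since $f\in X$, we can also write $f=f'af''$ with $f',f''\in K^1$. Put $r_1=ff'$. Then $r_1af''=f$, so both $r_1$ and $r_1a$ lie in $R$. Hence there are $\tau\in aK^1$ and $u,v\in K^1$ with
$$r_1\tau=r_1,\qquad r_0\tau\in I,\qquad r_1u=r_0,\qquad r_0v=r_1.$$

*The game.* Take a program without branching. The dummy owns all vertices and simulates it in *rounds*. A player is marked when the product of his labels in the current round is $r_1$, and unmarked when it is $r_0$.

- At the start of a round, $P_{j,0}$ reads $r_1$ and $P_{j,1}$ reads $r_0$.
- When the dummy guesses $b$ for bit $j$, player $P_{j,b}$ reads $\tau$. If the value written is $b'\ne b$, then $P_{j,b}$ next reads $u$, and $P_{j,b'}$ reads $v$.
- At the accepting state, $P_{j,0}$ reads an element that takes $r_1$ to $f$, and $P_{j,1}$ reads one that takes $r_0$ to $f$. A new round then starts. The rejecting state is a sink.

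The specification is to complete infinitely many rounds.

If the program accepts, the dummy can always guess right. Every round then has product $f$ for each $P_{j,b}$, who gains the good value $[f]$.

If the program rejects, every completed round contains a wrong guess. At the first one, an unmarked player reads $\tau$, so his product for that round lies in $I$. If infinitely many rounds are completed, this happens infinitely often to the same player. By (F3), his gain is not good.

For the constraint problem, require each $P_{j,b}$ to gain exactly $\alpha$. As every play is an SPE outcome, the reduction is complete.

For the specification problem, let each $P_{j,b}$ in turn have one opportunity, before the first round, to exit to a sink where he reads $f^\omega$. If the program accepts, guessing right and never exiting is an SPE. Conversely, an equilibrium outcome satisfying the specification gives each $P_{j,b}$ at least $[f]$, which is good. So the program accepts. ∎

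### 4.5 PSPACE-hardness and EXPTIME-hardness from the prefix behaviour

The following lemma lets a rational player reveal his residual.

**Lemma 20.** *If $q'=qs\ne q$, there are tails $z_0,z_1$ with $q(z_0)<q(z_1)$ and $q'(z_0)\ge q'(z_1)$.*

*Proof.* Every sequence can be regrouped into a tail, so it suffices to find two sequences. Suppose that there are none. Then $q(z)<q(z')$ always implies $q'(z)<q'(z')$.

Let $k_1<\dots<k_r$ be the values taken by $q$. The values of $q'$ are among them, since $q'(z)=q(sz)$. Any sequence $z$ with $q(z)=k_j$ is the $j$-th term of a chain of $r$ sequences on which $q$ is strictly increasing. Then $q'$ is also strictly increasing on this chain, which forces $q'(z)=k_j$. So $q'=q$, a contradiction. ∎

**Proposition 21.** *For SPEs and weak SPEs, both problems are PSPACE-hard if $g$ is not static, and EXPTIME-hard if $g$ is cyclic.*

*Proof.* Take a node $(q,e)$ and $s\in eSe$ with $q'=qs\ne q$. In the cyclic case, choose them together with $t\in eSe$ such that $q't=q$. A player is marked when his residual is $q'$, and unmarked when it is $q$. Let $z_0,z_1$ be given by Lemma 20.

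There is a player $A$ who reads only $e$ between the initial vertex and the sinks. To *test* a player $P$ is to let him choose between two sinks. In the sink *pass*, both $P$ and $A$ read $z_0$. In the sink *fail*, both read $z_1$. So $A$ strictly prefers fail. An unmarked $P$ also strictly prefers fail, whereas a marked $P$ weakly prefers pass.

*EXPTIME-hardness.* Take a program with branching. Initially each $P_{j,0}$ reads $s$. The dummy resolves existential branchings, and $A$ resolves universal ones.

After a guess $b$ for bit $j$, player $A$ may demand a test of $P_{j,b}$. If he does not, the simulation continues. If the value written is $b'\ne b$, then $P_{j,b}$ reads $t$ and $P_{j,b'}$ reads $s$. The accepting and rejecting states are sinks, in which $A$ reads $z_0$ and $z_1$ respectively. The specification is to end in the accepting sink or in a pass sink.

Suppose that the program accepts. The dummy follows a winning strategy for the existential side and guesses right; after histories that depart from this behaviour he plays arbitrarily. After every history, a tested player chooses a best sink, and passes if he is indifferent.

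Player $A$ plays a best response in every subgame. Such a strategy exists because there are finitely many gains: he follows a best play compatible with the other strategies, and chooses a new one whenever the history leaves it. This profile is an SPE. In its outcome all guesses are right, so any tested player is marked and passes. If there is no test, the outcome reaches the accepting sink. The specification is therefore satisfied.

Suppose that the program rejects, and consider any weak SPE. In it, an unmarked player fails every test. Let $A$ follow a winning strategy for the universal side as long as the guesses are right, and demand a test at the first wrong guess. All runs terminate, so the play reaches the rejecting sink or a fail sink after finitely many steps. Thus $A$ obtains $q(z_1)$ by changing finitely many decisions. The outcome cannot satisfy the specification, since that would give him only $q(z_0)$.

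*PSPACE-hardness.* Take a quantified Boolean formula in prenex CNF, with one player $P_\ell$ for each literal $\ell$. The dummy and $A$ assign the existential and universal variables respectively, in the order of the quantifiers. Player $P_\ell$ reads $s$ when $\ell$ is made true, so he is marked exactly in that case. Then $A$ chooses a clause, the dummy chooses a literal $\ell$ in it, and $P_\ell$ is tested. The specification is to end in a pass sink.

If the formula is true, the dummy can ensure that the tested player is marked, and the profile described above is an SPE satisfying the specification. If it is false, $A$ can ensure that the tested player is unmarked. Then no weak SPE satisfies the specification. ∎

**Proposition 22.** *If $g$ is cyclic, the constraint problem for NEs is PSPACE-hard.*

*Proof.* Take $q'=qs\ne q=q't$ as above, and a tail $z$ on which $q$ and $q'$ differ. The situation is symmetric in $q$ and $q'$, so we may assume that $q(z)>q'(z)=:k$.

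The dummy simulates a program without branching, with marks initialized and updated as in the previous proof. After a guess $b$ for bit $j$, and before the update, $P_{j,b}$ may exit to a sink where he reads $z$. In the accepting sink, $P_{j,0}$ reads $z$ and $P_{j,1}$ reads $sz$. We require that the play end in the accepting sink and that each $P_{j,b}$ gain exactly $k$.

If the program accepts, let the dummy guess right and let nobody exit. All bits end at $0$, so each $P_{j,b}$ gains $k$. He is marked whenever he may exit, so exiting also gives him $k$. This is an NE meeting the constraints.

Conversely, consider an NE outcome meeting the constraints. At its first wrong guess, an unmarked player could exit and gain $q(z)>k$. So all guesses are right, and the program accepts. ∎

### 4.6 Proof of Theorems 6 and 7

All upper bounds are given by Proposition 16.

In Table 1, the lower bounds of the static row follow from Propositions 17, 18(2) and 19. For NEs, the acyclic row follows from Propositions 18(3) and 19, and the cyclic row from Proposition 22. For SPEs and weak SPEs, the acyclic and cyclic rows follow from Proposition 21.

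In Theorem 7, the nonstatic cases follow from Proposition 21, and the nonflat static cases from Propositions 17, 18(1) and 19. Finally, the specification problem is NL-hard for every $g$, since it contains graph reachability when the dummy is the only player. ∎

## 5 Conclusion and future work

We have determined the complexity of the constraint problem for NEs, SPEs and weak SPEs under every ω-regular gain function with finitely many values. We have done the same for the specification problem for SPEs and weak SPEs. For a fixed gain function, allowing infinite deviations never changes the complexity class of these problems. Requiring credible threats can change it only when the gain function is not static.

Two questions are not settled here. The first is the specification problem for NEs when $g$ is cyclic. It is in PSPACE, but the reduction of Proposition 22 uses upper thresholds and does not apply to it. The second is a classification of infinite families of objectives, in which a parameter such as the number of Rabin pairs is part of the input. It would also be interesting to treat concurrent games, and preferences that are not totally ordered.
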